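\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{design}{Design Mechanism}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\pr}{\textup{pr}}
\newcommand{\var}{\textup{var}}
\newcommand{\de}{\textsc{de}}
\newcommand{\wie}{\textsc{wie}}
\newcommand{\bie}{\textsc{bie}}
\newcommand{\ove}{\textsc{oe}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\sumi}{\sum_{i=1}^n}
\allowdisplaybreaks

\title{Estimating spillover effects at the optimal rate\\ when interference crosses cluster boundaries}
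\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized saturation designs reveal spillover effects by varying the treated fraction across clusters. When interference crosses cluster boundaries, the clusters no longer control the exposures, and existing general designs for a network with $n$ units and degree $d$ guarantee a mean squared error of order $d^2/n$. We show that if outcomes depend arbitrarily on the numbers of treated neighbors, then the order $d/n$ of disjoint clusters can be restored on every network. We construct a design and an unbiased estimator that attain this order for contrasts between saturations bounded away from zero and one. No design and estimator do better on any network with roughly even degrees, so on such networks the minimax risk has the order of the edge density. For the between-cluster effect, the rate does not depend on the number or the size of the clusters. For the contrast between any two numbers $t<t'$ of treated neighbors, the largest minimax risk over $d$-regular networks has order $\min[1,d^2/\{n(d+1-t'+t)\}]$. We also give a central limit theorem and confidence intervals that allow any $d=o(n)$.
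\end{abstract}
{\small\hspace{2em}\textbf{Key Words:} anonymous interference; experimental design; exposure mapping; minimax risk; two-stage experiment}

\section{Introduction}

A randomized saturation design treats different fractions of the units in different clusters. If interference stops at the cluster boundaries, then $n$ units in clusters of size $d$ act like $n/d$ independent observations, and spillover effects can be estimated with mean squared error of order $d/n$ \citep{hudgens2008,baird2018}. Often interference does not stop there. In the Kenyan cash transfer experiment of \citet{egger2022}, a village is affected by the villages in its own sublocation and also by nearby villages in other sublocations. \citet{lu2026} formulate the within-cluster and between-cluster effects in this setting and develop inference for them. Their theory uses binary exposures and a network of bounded degree. They leave open both dense networks and exposures given by the exact proportion of treated neighbors.

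This paper asks how much precision must be lost when spillovers cross the boundaries, if the experimenter can choose the design. For saturations away from zero and one, the answer is that only a constant factor is lost.

Consider $n$ units partitioned into clusters. Let $\cC_i$ be the cluster containing unit $i$, and let $m_i=|\cC_i|-1$. Let $\cG_i$ be the set of neighbors of $i$ outside $\cC_i$, with $j\in\cG_i$ if and only if $i\in\cG_j$, and let $d_i=|\cG_i|$. The sets $\cB_i=\cC_i\cup\cG_i$ define the aggregated network. Write $b_i=|\cB_i|$, and suppose that no unit is isolated, so that $b_i\ge2$. An ordinary network experiment is the special case in which every cluster is a single unit.

Let $A_i\in\{0,1\}$ be the treatment. We use the exposure mapping
\[
(A_i,S_i,H_i),\qquad S_i=\sum_{j\in\cC_i\setminus\{i\}}A_j,\qquad H_i=\sum_{j\in\cG_i}A_j .
\]
The potential outcomes $Y_i(a,s,h)$ are fixed, and the observed outcome is $Y_i=Y_i(A_i,S_i,H_i)$. This model is known as stratified or anonymous interference \citep{hudgens2008,manski2013}. The function $Y_i(a,s,h)$ need not be linear, smooth or monotone, and it can differ arbitrarily across units. The model contains the binary exposure model of \citet{lu2026}, in which only the indicators of $S_i>m_i/2$ and $H_i>d_i/2$ matter.

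Let $D_i$ be the largest $b_j$ among the units $j$ within graph distance two of $i$. Our bounds involve
\[
\omega=n^{-2}\sumi b_i,\qquad \kappa=\sumi D_i\Big/\sumi b_i,\qquad \Delta=\max_i b_i .
\]
Here $\omega$ is the edge density, with loops included, and $\kappa\ge1$ measures how uneven the degrees are. We have $\kappa=1$ for regular networks and for disjoint clusters of any sizes. Always $\kappa\omega\le\Delta/n\le1$.

\paragraph{Related work and our contributions.}
The closest work is the conflict graph design of \citet{kandiros2024}. It draws a desired exposure for a random subset of units, settles conflicts by priority, and uses a modified Horvitz--Thompson estimator. We borrow this outline. Their design allows arbitrary neighborhood interference and reserves a whole neighborhood for each selected unit. For spillover contrasts on a network of degree $d$, its variance bound can be of order $d^2/n$. \citet{kandiros2026} develop a minimax theory for that model, with upper and lower bounds that do not match in general. \citet{karwa2026} give further lower bounds based on the sets of jointly observable potential outcomes.

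The idea of steering the exposure of a focal unit through its neighbors appears in \citet{toulis2013}, in ego-cluster designs \citep{saintjacques2019,liu2026}, and in the independent-set design of \citet{cai2024}. The theory in the last two papers uses linear outcome models. \citet{harshaw2023} and \citet{borusyak2026} optimize designs for linear responses, the latter against errors that may be correlated through the network. \citet{li2022} estimate an infinitesimal spillover effect with mean squared error of order $d/n$, assuming a graphon and smooth outcomes. \citet{leung2025} reduces the bias from cross-cluster interference in cluster-randomized trials. To our knowledge, the minimax rate for finite spillover contrasts under unrestricted anonymous interference was not known.

Our contributions are the following.
\begin{enumerate}
\item[(i)] \textit{A saturation design for any network.} The design gives a random sample of about $n/\Delta$ units exactly prescribed exposures, although their neighborhoods overlap. The resulting estimator is unbiased, and its variance is within a constant factor of the variance under independent sampling (Theorem~\ref{thm:var}).
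\item[(ii)] \textit{The minimax rate on a given network.} On every network with bounded $\kappa$, the minimax risk for estimating the two spillover effects has order $\omega$ (Theorem~\ref{thm:minimax}). The infimum is over all designs and estimators. For a regular network, consistent estimation is thus possible if and only if $d=o(n)$, whereas the bound $d^2/n$ requires $d=o(n^{1/2})$.
\item[(iii)] \textit{The cost of every contrast.} We determine the worst-case minimax risk over $d$-regular networks for every pair of exposure counts (Theorem~\ref{thm:pairs}). It exceeds the order $d/n$ only when one count is near $0$ and the other is near $d$.
\item[(iv)] \textit{Inference on dense networks.} The normal approximation has error of order $(\Delta/n)^{1/2}$, and a simple variance estimator gives valid intervals (Theorem~\ref{thm:clt} and Corollary~\ref{cor:ci}).
\end{enumerate}

\paragraph{Organization of the paper.}
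Section~\ref{sec:estimands} defines the estimands and the minimax risk. Section~\ref{sec:design} describes the design and the estimator. Section~\ref{sec:theory} states the main theorems, and Section~\ref{sec:inference} treats inference. Section~\ref{sec:discussion} discusses limitations. All proofs are in the Supplementary Material. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

\section{Causal estimands of interest}\label{sec:estimands}

We call a unit together with an exposure, $e=(i,a,s,h)$, a \emph{request}. Write $i(e)=i$ and $y_e=Y_i(a,s,h)$. All our estimands have the form
\begin{equation}\label{eq:tau}
\tau=n^{-1}\sum_e\gamma_ey_e,\qquad \sum_{e:\,i(e)=i}|\gamma_e|\le2\quad\text{for each }i,
\end{equation}
with known weights $\gamma_e$.

\subsection{Conditional causal effects}

Fix $a\in\{0,1\}$, $\eta\in(0,1/2)$, and saturations $x<x'$ and $x_0$ in $[\eta,1-\eta]$. Put $\delta=x'-x$. Let $[\,\cdot\,]$ denote either the floor or the ceiling, with the same choice for all units. The direct effect, the within-cluster indirect effect and the between-cluster indirect effect are
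\begin{align*}
\de&=n^{-1}\sumi\{Y_i(1,[xm_i],[x_0d_i])-Y_i(0,[xm_i],[x_0d_i])\},\\
\wie&=n^{-1}\sumi\{Y_i(a,\lceil x'm_i\rceil,[x_0d_i])-Y_i(a,\lfloor xm_i\rfloor,[x_0d_i])\},\\
\bie&=n^{-1}\sumi\{Y_i(a,[x_0m_i],\lceil x'd_i\rceil)-Y_i(a,[x_0m_i],\lfloor xd_i\rfloor)\}.
\end{align*}
In the binary exposure model, the saturations $1/4$ and $3/4$, rounded down and up respectively, give the conditional effects of \citet{lu2026}.

\subsection{Policy-specific causal effects}

A two-stage policy $\psi$ draws a saturation in $[\eta,1-\eta]$ for each cluster and then treats units independently with these probabilities. Suppose that the saturations of two policies can be coupled so that, in every cluster, the one under $\psi'$ exceeds the one under $\psi$ by at least $\delta$. The overall effect of \citet{hudgens2008} is
\[
\ove=n^{-1}\sumi\big[E_{\psi'}\{Y_i(A_i,S_i,H_i)\}-E_{\psi}\{Y_i(A_i,S_i,H_i)\}\big].
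\]
The experiment itself need not follow either policy.

\subsection{Minimax risk}

A design is a joint distribution of the assignment and any auxiliary random variables. It may depend on the network but not on the potential outcomes. An estimator is any function of these variables and the observed outcomes. For a given network, define
\[
R(\tau)=\inf_{\text{design},\,\hat\tau}\ \sup_{y:\,\max_e|y_e|\le1}E(\hat\tau-\tau)^2 .
\]

\section{Design and estimation by inverse propensity score weighting}\label{sec:design}

\subsection{A limitation of two-stage randomization}

If the neighbors of a unit are spread over many clusters, then their saturations average out. No estimator can repair this.

\begin{proposition}\label{prop:twostage}
Suppose that each $\cG_i$ consists of $d$ units from $d$ different clusters. Consider a design that assigns the clusters independently, with $\pr(A_j=1)=p$ for all $j$. Then every estimator of $\bie$ has worst-case mean squared error at least $1-n\exp(-d\delta^2/2)$ over outcomes bounded by one.
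\end{proposition}

On such networks the two-stage design fails once $d\ge4\delta^{-2}\log n$.

\subsection{A saturation design with overlapping neighborhoods}

To give a unit an intermediate saturation, we do not need its whole neighborhood. If a small fraction of the neighbors has been assigned for other purposes, the remaining neighbors can make up the difference exactly. So we can select about one unit in $\Delta$, although each selected unit may then share neighbors with about $\Delta$ others.

A \emph{constraint} $\alpha=(N_\alpha,t_\alpha)$ asks that exactly $t_\alpha$ units of the set $N_\alpha$ be treated. Its \emph{slack} is
\[
\sigma_\alpha=\max\{1,\ \min(t_\alpha,|N_\alpha|-t_\alpha)\}.
\]
We identify the request $e=(i,a,s,h)$ with the set of constraints
\[
(\{i\},a),\qquad(\cC_i,a+s),\qquad(\cG_i,h).
\]
The first two coincide if $\cC_i=\{i\}$. Let $\cE$ be a set of requests containing all those with $\gamma_e\ne0$, and choose probabilities $q_e>0$ for $e\in\cE$.

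\begin{design}
Draw independent $\xi_e\sim\textup{Bernoulli}(q_e)$ for $e\in\cE$. List the distinct constraints of the drawn requests in order of increasing slack, breaking ties first by increasing set size and then by a fixed rule. For each constraint in turn, assign the unassigned units of $N_\alpha$ so that exactly $t_\alpha$ units of $N_\alpha$ are treated; skip the constraint if this is impossible. Assign all remaining units in any way.
\end{design}

\subsection{The estimator}

Define a symmetric matrix with $O_{ee}=0$ and, for $f\ne e$,
\begin{equation}\label{eq:O}
O_{ef}=\min\Bigg\{1,\ \sum_{\alpha\in e,\ \alpha'\in f,\ \alpha\ne\alpha'}\frac{|N_\alpha\cap N_{\alpha'}|}{\max(\sigma_\alpha,\sigma_{\alpha'})}\Bigg\}.
\end{equation}
The \emph{load} of request $e$ is $L_e=\sum_fO_{ef}\xi_f$. We will see that a drawn request with $L_e<1$ is realized exactly. Put $\phi(u)=\{\max(1-u,0)\}^2$ and $\pi_e=q_eE\phi(L_e)$. The estimator is
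\begin{equation}\label{eq:est}
\hat\tau=n^{-1}\sum_{e\in\cE}\frac{\gamma_e\,\xi_e\,\phi(L_e)}{\pi_e}\,Y_{i(e)} .
\end{equation}
It is a Horvitz--Thompson estimator \citep{aronow2017} in which the exposure indicator is replaced by a smooth weight. The smoothness is essential to our analysis: a request that takes one neighbor from $e$ changes the weight of $e$ only by order $1/\sigma_\alpha$. The constants $E\phi(L_e)$ depend only on the design. Under the conditions below they are at least $7/8$, so they are easy to simulate.

\section{Theoretical properties}\label{sec:theory}

\subsection{Regularity conditions}

\begin{assumption}[Bounded potential outcomes]\label{ass:bounded}
$|y_e|\le1$ for all $e$.
\end{assumption}

The other two conditions concern the design. We state them for a general matrix $O$ and assignment rule, because Theorem~\ref{thm:pairs} uses a second rule.

\begin{assumption}[Realization]\label{ass:valid}
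The $\xi_e$ are independent $\textup{Bernoulli}(q_e)$. The matrix $O$ is symmetric, with zero diagonal and entries in $[0,1]$. Whenever $\xi_e=1$ and $L_e<1$, unit $i(e)$ receives the exposure specified by $e$.
\end{assumption}

\begin{assumption}[Small expected load]\label{ass:load}
For some $\rho\le1/16$ and all $e\in\cE$, we have $q_e\le\rho$ and $\sum_fO_{ef}q_f\le\rho$.
\end{assumption}

Call a request \emph{$\theta$-interior} if $\sigma_\alpha\ge\theta|N_\alpha|$ for each of its constraints. The requests in $\de$, $\wie$ and $\bie$ are $(\eta/4)$-interior. Indeed, $\max(1,\eta m-1)\ge\eta m/2\ge\eta(m+1)/4$ for every $m\ge1$. Let $d_{\max}=\max_id_i$.

\begin{lemma}\label{lem:design}
The Design Mechanism with the matrix \eqref{eq:O} satisfies Assumption~\ref{ass:valid}. If $\rho\le1/16$ and all requests in $\cE$ are $\theta$-interior, it also satisfies Assumption~\ref{ass:load} in each of the following cases.
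\begin{enumerate}
\item[(a)] $\sum_{e:\,i(e)=i}q_e\le\rho\theta/(6D_i)$ for every $i$.
\item[(b)] $\cE$ is the set of requests with nonzero weight in $\bie$, and $q_e=\rho\theta/\{8(d_{\max}+1)\}$.
\end{enumerate}
\end{lemma}

\subsection{Variance}

Put $c_e=\gamma_ey_e/(n\pi_e)$ and $v=\sum_eq_ec_e^2$.

\begin{theorem}[Unbiasedness and variance]\label{thm:var}
Under Assumptions~\ref{ass:valid} and~\ref{ass:load}, $E\hat\tau=\tau$ and
\[
(1-\rho)(1-4\rho)^2\,v\ \le\ \var(\hat\tau)\ \le\ \{1+2(\rho+\rho^2)^{1/2}\}^2\,v\ \le\ \frac{3}{n^2}\sum_{e\in\cE}\frac{\gamma_e^2y_e^2}{q_e}.
\]
\end{theorem}

If the requests could be sampled independently with no conflicts, the variance would be $n^{-2}\sum_e\gamma_e^2y_e^2(1-q_e)/q_e$. The overlaps therefore cost only a constant factor. One experiment can also serve many estimands. For instance, with $J$ interior requests per unit and $q_e=\rho\theta/(6JD_{i(e)})$, each of the $J$ corresponding points on the average exposure--response surface is estimated without bias and with variance at most $18J\kappa\omega/(\rho\theta)$.

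\subsection{The minimax risk on a given network}

Write $\bar m$ and $\bar d$ for the averages of $m_i$ and $d_i$.

\begin{theorem}[Minimax risk]\label{thm:minimax}
The following bounds hold for every network.
\begin{enumerate}
\item[(a)] The two spillover effects satisfy
\[
\frac{c\,\delta^2}{\kappa\log(2\kappa)}\,\omega\ \le\ \max\{R(\wie),R(\bie)\}\ \le\ \frac{C\kappa}{\eta}\,\omega .
\]
The upper bound also holds for $\de$. It is attained by the Design Mechanism and the unbiased estimator \eqref{eq:est}.
\item[(b)] We have $R(\wie)\ge c\delta^2\bar m/n$. If $\bar d>0$ and $\kappa_G=d_{\max}/\bar d$, then
\[
\frac{c\,\delta^2}{\kappa_G\log(2\kappa_G)}\,\frac{\bar d}{n}\ \le\ R(\bie)\ \le\ \frac{C\kappa_G}{\eta}\,\frac{\bar d}{n}.
\]
\item[(c)] Let $\ell=1+\log\{1/(\kappa\omega)\}$. Then $R(\ove)$ satisfies the lower bound in (a), and $R(\ove)\le C\ell\kappa\omega/\eta$. The factor $\ell$ can be dropped if each set $\cC_i$ and $\cG_i$ has either at most one or at least $8\ell/\eta$ elements.
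\end{enumerate}
\end{theorem}

Part (a) is a statement about each network, not about the worst one. A union of cliques, a spatial lattice and an expander with the same degree all have the same minimax rate. Some dependence on $\kappa$ is necessary in the upper bound: in a star, all leaves share one exposure, so the risk is of order one, as is $\kappa\omega$, while $\omega$ is of order $1/n$.

In part (b), the bounds for $\bie$ do not involve the clusters. The between-cluster effect can be estimated consistently even if there are only two clusters.

The lower bounds come from one construction. We give each unit a latent shock that reaches its neighbors in the same way as its treatment does. The data then reveal only the sum of each treatment and its shock, whatever the design.

\subsection{All pairs of exposure levels}

We now allow saturations near zero and one. Let the clusters be single units, let the network be $d$-regular, and write the potential outcomes as $Y_i(a,h)$. For $0\le t<t'\le d$, define
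\[
\tau_{t,t'}=n^{-1}\sumi\{Y_i(a,t')-Y_i(a,t)\}.
\]

\begin{theorem}[The cost of every contrast]\label{thm:pairs}
Let $d\ge1$, $n\ge4d$, and $nd$ be even. Put $\lambda=d+1-(t'-t)$. Then
\[
c\min\Big(1,\frac{d^2}{n\lambda}\Big)\ \le\ \max_{d\textup{-regular networks}}R(\tau_{t,t'})\ \le\ C\min\Big(1,\frac{d^2}{n\lambda}\Big).
\]
On every $d$-regular network there is a design under which the estimator \eqref{eq:est} is unbiased with variance at most $Cd^2/(n\lambda)$.
\end{theorem}

Comparing all neighbors treated with none gives $\lambda=1$ and the order $d^2/n$ of the conflict graph bound. Comparing none with half, or $5\%$ with $95\%$, already gives the order $d/n$.

\subsection{Asymptotic normality}

Call a design \emph{proportional of size $k$} if $\cE=\{e:\gamma_e\ne0\}$ and $q_e=k|\gamma_e|/(2n)$. It draws at most $k$ requests on average. By Lemma~\ref{lem:design}, we may take $k=\rho\theta n/(6\Delta)$ for any $\theta$-interior estimand, and $k=\rho\theta n/\{4(d_{\max}+1)\}$ for $\bie$. The design in Theorem~\ref{thm:pairs} is proportional of size $k=\rho\lambda n/(4d^2)$. Let
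\[
\nu^2=(2n)^{-1}\sum_e|\gamma_e|y_e^2
\]
measure the size of the relevant potential outcomes, and suppose that $\nu>0$.

\begin{theorem}[Normal approximation]\label{thm:clt}
Under Assumptions~\ref{ass:bounded}--\ref{ass:load} and a proportional design of size $k$, the Wasserstein distance between $(\hat\tau-\tau)/\var(\hat\tau)^{1/2}$ and $N(0,1)$ is at most $C\nu^{-3}k^{-1/2}$.
\end{theorem}

For the conditional effects, with $\eta$ and $\rho$ fixed and $\nu$ bounded away from zero, the error is $O\{(\Delta/n)^{1/2}\}$. This is the order for $n/\Delta$ independent clusters. It holds even when $\Delta>n^{1/2}$, in which case every two units may share a neighbor.

\section{Variance estimation and inference}\label{sec:inference}

Define
\[
\hat v=\sum_{e\in\cE}\xi_e\Big\{\frac{\gamma_e\phi(L_e)Y_{i(e)}}{n\pi_e}\Big\}^2,\qquad
\chi_\rho=1+2\Big(\frac{\rho+\rho^2}{1-4\rho}\Big)^{1/2}\le1.6 .
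\]
No second-order inclusion probabilities are needed. Let $z_{\alpha/2}$ be the upper $\alpha/2$ standard normal quantile.

\begin{corollary}[Confidence intervals]\label{cor:ci}
Under the conditions of Theorem~\ref{thm:clt}, suppose that $k\nu^6\to\infty$. The interval $\hat\tau\pm z_{\alpha/2}\,\chi_\rho\,\hat v^{1/2}$ has asymptotic coverage at least $1-\alpha$ and expected length $O(k^{-1/2})$. If also $\rho\to0$, then $\hat v/\var(\hat\tau)\to1$ in probability and the coverage tends to $1-\alpha$.
\end{corollary}

\section{Discussion}\label{sec:discussion}

Under anonymous interference, the precision of a saturation experiment is governed by the number of neighbors, and not by whether the network splits into clusters. The loss from cross-cluster interference in Proposition~\ref{prop:twostage} is due to the design and can be removed.

The results have limitations. First, they require a known network and a correct exposure mapping. Our lower bounds concern the model with counts, and the submodel with binary exposures may be easier. Second, the constants are large. With the probabilities of Lemma~\ref{lem:design}, the design is meant for large networks, and we claim no gain at the size of the Kenyan study. Better probabilities solve the convex problem of minimizing $\sum_e\gamma_e^2/q_e$ under Assumption~\ref{ass:load}. Third, the bounds do not match when the degrees are very uneven, and we have not determined the risk for $\wie$ alone when $\bar d$ is much larger than $\bar m$. Exposures that weight neighbors by distance also remain open.

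\newpage
\begin{center}\LARGE\bf Supplementary Material\end{center}
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proofs}

\subsection{Lemmas}

\subsubsection{Variance bounds for functions of independent Bernoulli variables}

For a function $F$ of $\xi$, let $\nabla_eF$ be its value with $\xi_e=1$ minus its value with $\xi_e=0$. Put $p_e=q_e(1-q_e)$. Then
\begin{equation}\label{eq:ES}
\sum_ep_e(E\nabla_eF)^2\le\var(F)\le\sum_ep_eE(\nabla_eF)^2 .
\end{equation}
The first inequality is Bessel's inequality for the orthogonal variables $\xi_e-q_e$. The second is the Efron--Stein inequality \citep[Theorem 3.1]{boucheron2013}.

\begin{lemma}\label{lem:var}
Let $O$ and $q$ be as in Assumptions~\ref{ass:valid} and~\ref{ass:load}. Let $g:[0,\infty)\to[0,1]$ be $M$-Lipschitz, let $u_e$ be real numbers, and put $\|u\|^2=\sum_eq_eu_e^2$. For $F=\sum_eu_e\xi_eg(L_e)$, we have $\nabla_eF=u_eg(L_e)+r_e$, where
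\[
|r_e|\le M\sum_fO_{ef}|u_f|\xi_f,\qquad
\sum_eq_e(Er_e)^2\le M^2\rho^2\|u\|^2,\qquad
\sum_eq_eEr_e^2\le M^2(\rho+\rho^2)\|u\|^2 .
\]
Consequently, $\var(F)^{1/2}\le\{\sum_eq_eu_e^2Eg(L_e)^2\}^{1/2}+M(\rho+\rho^2)^{1/2}\|u\|$.
\end{lemma}

\begin{proof}
Since $L_e$ does not depend on $\xi_e$, we have $r_e=\sum_{f\ne e}u_f\xi_f\nabla_eg(L_f)$. The first bound follows from $|\nabla_eg(L_f)|\le MO_{ef}$. Let $X_e=\sum_fO_{ef}|u_f|\xi_f$. The Cauchy--Schwarz inequality and $O_{ef}\le1$ give
\[
(EX_e)^2\le\rho\sum_fO_{ef}q_fu_f^2,\qquad \var(X_e)\le\sum_fO_{ef}q_fu_f^2 .
\]
By symmetry of $O$, $\sum_eq_e\sum_fO_{ef}q_fu_f^2\le\rho\|u\|^2$. This proves the other two bounds. The last claim follows from \eqref{eq:ES} and Minkowski's inequality.
\end{proof}

\subsubsection{A lower bound for every design}

For a prior on the potential outcomes, the risk of any estimator is at least the expected posterior variance of the estimand. The assignment and the auxiliary variables are independent of the potential outcomes. So a lower bound on the expected posterior variance that holds for every fixed assignment is a lower bound on $R(\tau)$. Revealing extra variables to the estimator can only decrease this variance.

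\begin{lemma}\label{lem:lower}
Take either $N_i=\cC_i\setminus\{i\}$ for all $i$ and $\tau\in\{\wie,\ove\}$, or $N_i=\cG_i$ for all $i$ and $\tau\in\{\bie,\ove\}$. Let $D_i'\ge|N_j|$ whenever $j$ is within distance two of $i$ in the graph defined by the sets $N_i$. Suppose that $M=\sum_i|N_i|>0$, and put $K=\sum_iD_i'/M\ge1$. Then
\[
R(\tau)\ge\frac{c\,\delta^2M}{n^2K\log(2K)} .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: grouping the units by degree.} For integers $l\ge0$, define
\[
T_l=\{i:\ 2^l\le|N_i|<2^{l+1},\ |N_i|\ge D_i'/(2K)\},\qquad Q_l=\bigcup_{i\in T_l}N_i .
\]
We consider only those $l$ for which $T_l$ is nonempty. The units with $|N_i|<D_i'/(2K)$ contribute at most $M/2$ to $M$, so $\sum_l2^l|T_l|\ge M/4$. If $j\in Q_l$, then $D_j'\ge2^l$ by symmetry of the graph. Hence $\sum_l2^l|Q_l|\le2\sum_jD_j'=2KM$. The Cauchy--Schwarz inequality gives
\[
\sum_l\frac{2^l|T_l|^2}{|Q_l|}\ge\frac{(M/4)^2}{2KM}=\frac{M}{32K}.
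\]
If $i\in T_l$ and $i'\in T_{l'}$ share a neighbor, then $2^{l'}\le D_i'<2K2^{l+1}$. So $Q_l$ and $Q_{l'}$ are disjoint whenever $|l-l'|\ge P=\lceil\log_2(4K)\rceil$. Some residue class $\mathcal L$ modulo $P$ therefore has pairwise disjoint sets $Q_l$ and satisfies
\begin{equation}\label{eq:levels}
\sum_{l\in\mathcal L}\frac{2^l|T_l|^2}{|Q_l|}\ge\frac{M}{32KP}.
\end{equation}

\textbf{Step 2: the prior.} Draw independent standard normal $\zeta_j$ and independent uniform signs $\epsilon_l$. Put $\beta_l=(2^l/|Q_l|)^{1/2}/4\le1/4$. Let $X_i$ be the treated fraction of $N_i$. For $i\in T_l$ with $l\in\mathcal L$, set
\[
Y_i=\tanh(g_i+\epsilon_l\beta_lX_i),\qquad g_i=\frac{2^{l/2}}{|N_i|}\sum_{j\in N_i}\zeta_j .
\]
Set all other outcomes to zero. These outcomes are bounded by one and obey the exposure mapping. Also $\var(g_i)=2^l/|N_i|\le1$.

Fix an assignment. For $j\in Q_l$, put $W_j=\zeta_j+\epsilon_l\beta_l2^{-l/2}A_j$. Then
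\[
Y_i=\tanh\Big(\frac{2^{l/2}}{|N_i|}\sum_{j\in N_i}W_j\Big),
\]
so we may reveal the $W_j$ in place of the outcomes. Let $f_+$ and $f_-$ be the densities of $(W_j)_{j\in Q_l}$ given $\epsilon_l=1$ and $\epsilon_l=-1$. They are normal with identity covariance, and their means are at distance at most $2\beta_l2^{-l/2}|Q_l|^{1/2}=1/2$. Their total variation distance is therefore below $1/4$.

\textbf{Step 3: the posterior variance.} Write $\tau=\sum_{l\in\mathcal L}\tau_l$, where $\tau_l$ is the contribution of $T_l$. The sets $Q_l$ are disjoint, so the $\tau_l$ are independent under the posterior.

Each estimand compares two values $X_i\le X_i'$ of the treated fraction, with $E(X_i'-X_i)\ge\delta$. For $\ove$ these values are random and come from a monotone coupling of the two policies. So every summand of $\tau_l$ has the sign of $\epsilon_l$. Given the $W_j$, the sign $\epsilon_l$ determines the $\zeta_j$ for $j\in Q_l$. Thus $\tau_l$ takes one of two values, $\tau_l^+>0$ or $\tau_l^-<0$, both functions of the $W_j$.

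By the Chebyshev and Markov inequalities, with probability at least $1/2$, at least half of the units in $T_l$ have $|g_i|\le2$. On this event and given $\epsilon_l=1$,
\[
\tau_l\ge a_l:=\frac{\delta\beta_l|T_l|}{2n\cosh^2(3)} .
\]
Hence $\tau_l^+\ge a_l$ with probability at least $1/2$ under $f_+$. The expected posterior variance of $\tau_l$ is
\[
\frac12\int\frac{f_+f_-}{f_++f_-}(\tau_l^+-\tau_l^-)^2
\ge\frac{a_l^2}{4}\int\min(f_+,f_-)\,\ind\{\tau_l^+\ge a_l\}
\ge\frac{a_l^2}{4}\Big(\frac12-\frac14\Big).
\]
Summing over $l\in\mathcal L$ and using \eqref{eq:levels} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:twostage}}

Each $H_i$ is $\textup{Binomial}(d,p)$. One of the counts $\lfloor xd\rfloor$ and $\lceil x'd\rceil$, say $t_*$, is at distance at least $\delta d/2$ from $pd$. By Hoeffding's inequality and a union bound, no unit has $H_i=t_*$ with probability at least $1-n\exp(-d\delta^2/2)$. On this event, the two populations $Y_i=\pm\ind\{H_i=t_*\}$ give the same data. Their values of $\bie$ are $1$ and $-1$ in some order, and $(\hat\tau-1)^2+(\hat\tau+1)^2\ge2$. \qed

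\subsection{Proof of Lemma~\ref{lem:design}}

\textbf{Realization.} Let $e=(i,a,s,h)$ have $\xi_e=1$ and $L_e<1$. Then the truncation in \eqref{eq:O} is inactive for every drawn $f\ne e$. For $\alpha\in e$, let $u_\alpha$ be the number of units of $N_\alpha$ assigned before the turn of $\alpha$ by constraints that do not belong to $e$. Each such constraint $\alpha'$ belongs to a drawn $f\ne e$ and has $\sigma_{\alpha'}\le\sigma_\alpha$. Hence $u_\alpha/\sigma_\alpha\le L_e<1$, that is, $u_\alpha\le\sigma_\alpha-1$.

The constraint $(\{i\},a)$ has slack one, so $u_\alpha=0$. If $\cC_i\ne\{i\}$, it also precedes the cluster constraint of $e$. Therefore $A_i=a$.

At the turn of $(\cC_i,a+s)$, at most $\sigma_\alpha-1\le\min(s,m_i-s)$ units of $\cC_i\setminus\{i\}$ are assigned. Whatever their treatments are, the rest can be assigned so that $S_i=s$.

The set $\cG_i$ is disjoint from $\cC_i$. At the turn of $(\cG_i,h)$, at most $\sigma_\alpha-1\le\min(h,d_i-h)$ of its units are assigned, so $H_i=h$ can be achieved. Assignments are never changed later.

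\medskip\noindent\textbf{Part (a).} The singleton constraint shows that $\theta\le1$, so $q_e\le\rho$. A unit $j$ lies in the sets of at most two constraints of a request $f$, and only if $i(f)\in\cB_j$. In that case $D_{i(f)}\ge b_j$. So the total probability of such requests is at most $b_j\cdot\rho\theta/(6b_j)=\rho\theta/6$. Therefore
\[
\sum_fO_{ef}q_f\le\sum_{\alpha\in e}\frac{|N_\alpha|}{\sigma_\alpha}\cdot\frac{\rho\theta}{3}\le\rho .
\]

\noindent\textbf{Part (b).} Let $d_*=d_{\max}+1$ and $q=\rho\theta/(8d_*)\le\rho$. Call the constraints on $\{i\}$ and $\cG_i$ local. Each unit has at most two requests, and all requests in a cluster have the same cluster constraint. We split the contributions of the pairs $(\alpha,\alpha')$ to $\sum_fO_{ef}q_f$ into three types.
\begin{itemize}
\item If neither constraint is local, then the two are identical or disjoint, and the pair contributes nothing.
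\item Each unit lies in the set of a local constraint of at most $2d_*$ requests. So the pairs with $\alpha'$ local contribute at most $\sum_{\alpha\in e}(|N_\alpha|/\sigma_\alpha)\,2d_*q\le6d_*q/\theta$.
\item Each unit $j$ lies in the set of the cluster constraint of at most $2|\cC_j|$ requests, and that constraint has slack at least $\theta|\cC_j|$. The local sets of $e$ have at most $d_*$ units in total. So the remaining pairs contribute at most $2d_*q/\theta$.
\end{itemize}
The sum is at most $8d_*q/\theta=\rho$. \qed

\subsection{Proof of Theorem~\ref{thm:var}}

If $\xi_e\phi(L_e)\ne0$, then $Y_{i(e)}=y_e$ by Assumption~\ref{ass:valid}. So
\begin{equation}\label{eq:rep}
\hat\tau=\sum_ec_e\xi_e\phi(L_e).
\end{equation}
Since $L_e$ is independent of $\xi_e$, we have $E\{\xi_e\phi(L_e)\}=\pi_e$ and $E\hat\tau=\tau$.

The function $\phi$ is $2$-Lipschitz on $[0,\infty)$, and $E\phi(L_e)\ge1-2EL_e\ge1-2\rho$. Lemma~\ref{lem:var} with $g=\phi$ and $u=c$ gives the upper bound in terms of $v$. For $\rho\le1/16$, we have $\{1+2(\rho+\rho^2)^{1/2}\}^2/(1-2\rho)^2\le3$, which gives the last inequality.

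For the lower bound, $E\nabla_e\hat\tau=c_eE\phi(L_e)+Er_e$. Lemma~\ref{lem:var} and the triangle inequality give
\[
\Big\{\sum_eq_e(E\nabla_e\hat\tau)^2\Big\}^{1/2}\ge(1-2\rho)v^{1/2}-2\rho v^{1/2}.
\]
Now apply \eqref{eq:ES} with $p_e\ge(1-\rho)q_e$. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

\textbf{Upper bounds.} Take $\rho=1/16$. For an estimand \eqref{eq:tau} whose requests are $\theta$-interior, choose $q_e=\rho\theta|\gamma_e|/(12D_{i(e)})$. Lemma~\ref{lem:design}(a) and Theorem~\ref{thm:var} give
\begin{equation}\label{eq:upper}
\var(\hat\tau)\le\frac{3}{n^2}\sumi\frac{24D_i}{\rho\theta}=\frac{72\kappa\omega}{\rho\theta}.
\end{equation}
Taking $\theta=\eta/4$ proves the upper bound in (a). Lemma~\ref{lem:design}(b) gives $\var(\hat\tau)\le48(d_{\max}+1)/(\rho\theta n)$ for $\bie$. This proves the upper bound in (b), because $d_{\max}\ge1$.

For (c), let $\theta\le\eta/2$ and delete from $\ove$ all requests that are not $\theta$-interior. Given the saturations, the number treated in a set $N$ is a sum of independent Bernoulli variables with means in $[\eta,1-\eta]$. By Chernoff's bound, the resulting slack is below $\eta|N|/2$ with probability at most $2\exp(-\eta|N|/8)$. Sets with $|N|\le1/\theta$ never cause a deletion.

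Take $\theta=\eta/(8\ell)$ in general, and $\theta=\eta/2$ under the size condition in (c). In both cases only sets with $|N|\ge8\ell/\eta$ can cause a deletion. So for each unit and each policy, the deleted probability is at most $4\exp(-\ell)\le4\kappa\omega$. The bias is at most $8\kappa\omega$, and $\kappa\omega\le1$. Combining this with \eqref{eq:upper} proves the upper bounds in (c).

\medskip\noindent\textbf{Lower bounds.} Since $m_i+d_i\ge b_i/2$, one of the two choices of $N_i$ in Lemma~\ref{lem:lower} has $M\ge n^2\omega/4$. With $D_i'=D_i$, we get $K\le4\kappa$. This proves the lower bounds in (a) and (c).

For $\wie$ in (b), the claim is trivial if $\bar m=0$. Otherwise take $N_i=\cC_i\setminus\{i\}$ and $D_i'=m_i$, so that $K=1$. For $\bie$, take $N_i=\cG_i$ and $D_i'=d_{\max}$, so that $K=\kappa_G$. \qed

\subsection{Proof of Theorem~\ref{thm:pairs}}

\subsubsection{Upper bound}

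Each unit has two requests, with counts $t$ and $t'$. For a request $e$ with count $t_e$, write $\cG_e=\cG_{i(e)}$. Define its side $z_e=\ind\{t_e>d/2\}$, and put $\sigma_e=1+\min(t_e,d-t_e)$. Draw each request independently with probability $q=\rho\lambda/(8d^2)$, and assign treatments as follows.
\begin{enumerate}
\item Every unit with a drawn request receives treatment $a$.
\item Every other unit that lies in $\cG_e$ for two or more drawn requests receives the side $z_e$ of one of them with the smallest $\sigma_e$.
\item Each drawn request assigns the remaining units of $\cG_e$ so as to reach $t_e$, if possible. These sets of remaining units are disjoint. All other units are assigned in any way.
\end{enumerate}
Put $O_{ee}=0$ and, for $f\ne e$,
\[
O_{ef}=\min\Big[1,\ \ind\{i(f)\in\cG_e\}+\frac{2|\cG_e\cap\cG_f|}{d}+\ind\{z_e\ne z_f\}\frac{|\cG_e\cap\cG_f|}{\max(\sigma_e,\sigma_f)}\Big].
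\]
This matrix is symmetric. Suppose that $\xi_e=1$ and $L_e<1$. Then no unit of $\cG_e$ is assigned in step 1, and fewer than $d/2$ are assigned in step 2. A unit of $\cG_e$ that receives $1-z_e$ in step 2 lies in $\cG_f$ for a drawn $f$ with $z_f\ne z_e$ and $\sigma_f\le\sigma_e$. There are at most $\sigma_e-1$ such units. For either value of $z_e$, step 2 thus treats at most $t_e$ units of $\cG_e$ and assigns at most $d-t_e$ to control. Step 3 then succeeds, so Assumption~\ref{ass:valid} holds.

We have $\sum_j|\cG_i\cap\cG_j|=d^2$ and $\lambda\le d$. If the counts $t$ and $t'$ have different sides, then their values of $\sigma_e$ add up to $\lambda+1$. Hence
\[
\sum_fO_{ef}q\le q(2d+4d+2d^2/\lambda)\le8qd^2/\lambda=\rho,
\]
and Assumption~\ref{ass:load} holds. With $\rho=1/16$, Theorem~\ref{thm:var} gives $\var(\hat\tau)\le6/(nq)=768d^2/(n\lambda)$. The zero estimator has risk at most $4$.

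\subsubsection{Lower bound}

Suppose that a network has $J$ disjoint groups of $D$ units each, such that no assignment produces both exposures $(a,t)$ and $(a,t')$ within one group. Give each group two independent uniform signs, one as the common value of $Y_i(a,t)$ and one as the common value of $Y_i(a,t')$. Set all other outcomes to zero. Every assignment leaves at least one sign in each group unobserved, so
\begin{equation}\label{eq:groups}
R(\tau_{t,t'})\ge J(D/n)^2 .
\end{equation}

\textbf{Case 1: $\lambda>d/16$.} Take $J=\lfloor n/(d+1)\rfloor-1\ge n/\{3(d+1)\}$ cliques of size $d+1$. Put any $d$-regular graph on the remaining units; one exists because their number is at least $d+1$ and its product with $d$ is even. Two units in a clique with the same treatment have the same count. So \eqref{eq:groups} gives $R\ge d/(3n)\ge d^2/(48n\lambda)$.

\textbf{Case 2: $\lambda\le d/16$.} Let $w=\lfloor d/8\rfloor\ge d/16\ge\lambda$ and $r=\min\{\lfloor d/(8\lambda)\rfloor,\lfloor n/(8w)\rfloor\}\ge2$. Define
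\[
I_0=\{1,\dots,2w\}\cup\bigcup_{l=1}^r\{lw+1,\dots,lw+\lambda\}.
\]
This set has at most $3d/8$ elements, all at most $n/4$. Extend it to a set $I$ of $\lfloor d/2\rfloor$ integers in $[1,n/2)$. Identify the units with the integers modulo $n$. Join $i$ to $i\pm u$ for $u\in I$, and also to $i+n/2$ if $d$ is odd. The network is $d$-regular.

Let $D=rw$ and $0\le u<D$, and put $l=\lfloor u/w\rfloor+1\le r$. Then $u<lw\le u+w$, so
\[
\{lw+1,\dots,lw+\lambda\}\subseteq u+\{1,\dots,2w\}.
\]
Thus $i$ and $i+u$ have at least $\lambda$ common neighbors. If one of them has count $t'$, then at least $\lambda-(d-t')=t+1$ of these common neighbors are treated, and the other cannot have count $t$.

So \eqref{eq:groups} applies to $J=\lfloor n/D\rfloor$ arcs of $D$ consecutive units, and gives $R\ge D/(2n)$. Finally, $D\ge\min\{d^2/(256\lambda),n/16\}$. \qed

\subsection{Proofs of Theorem~\ref{thm:clt} and Corollary~\ref{cor:ci}}

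\subsubsection{Normal approximation}

We use Stein's method with first and second differences, in the manner of \citet{chatterjee2008} and \citet{last2016}. The Wasserstein distance between a random variable $F$ and $N(0,1)$ is at most the supremum of $|E\{\varphi'(F)-F\varphi(F)\}|$ over functions with $|\varphi'|\le1$ and $\varphi'$ $2$-Lipschitz \citep[Lemma 2.4]{chen2011}.

Let $V=\var(\hat\tau)$ and $F=(\hat\tau-\tau)/V^{1/2}$. For a proportional design, Theorem~\ref{thm:var} and $E\phi(L_e)\in[7/8,1]$ give
\begin{equation}\label{eq:sizes}
|c_e|\le c_*:=\frac{16}{7k},\qquad\sum_eq_e\le k,\qquad V\ge\frac v2\ge\frac{2\nu^2}{k}.
\end{equation}
Also $E\exp(L_e)\le\exp(2\rho)$, so each moment of $L_e$ is bounded by a universal constant.

\textbf{Step 1: a Stein identity.} Order the requests. Using the representation \eqref{eq:rep}, let $U_e=\nabla_e\hat\tau$ and $\bar U_e=E(U_e\mid\xi_f:f<e)$. Neither depends on $\xi_e$. The martingale decomposition of $\hat\tau$ is $\hat\tau-\tau=\sum_e(\xi_e-q_e)\bar U_e$. Hence
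\[
E\{F\varphi(F)\}=V^{-1/2}\sum_ep_eE\{\bar U_e\nabla_e\varphi(F)\}.
\]
Taking $\varphi$ to be the identity shows that $\Gamma=\sum_ep_e\bar U_eU_e$ has mean $V$. Taylor's theorem gives $|\nabla_e\varphi(F)-\varphi'(F)U_e/V^{1/2}|\le U_e^2/V$. So the Wasserstein distance is at most
\begin{equation}\label{eq:stein}
\frac{\var(\Gamma)^{1/2}}{V}+\frac{1}{V^{3/2}}\sum_eq_eE(|\bar U_e|U_e^2).
\end{equation}

\textbf{Step 2: bounds on the differences.} Lemma~\ref{lem:var} gives $|U_e|\le c_*(1+2L_e)$, and hence $|\bar U_e|\le c_*(1+2\rho+2L_e)$. The sum in \eqref{eq:stein} is therefore at most $Cc_*^3k$. Changing one coordinate of $\xi$ changes $L_e$ by at most one. So $|U_e|$ and $|\bar U_e|$ are at most $4c_*(1+L_e)$, even when evaluated with one coordinate changed.

For $f\ne e$,
\[
\nabla_fU_e=c_e\nabla_f\phi(L_e)+c_f\nabla_e\phi(L_f)+\sum_{g\ne e,f}c_g\xi_g\nabla_f\nabla_e\phi(L_g).
\]
Since $\phi'$ is $2$-Lipschitz, $|\nabla_f\nabla_e\phi(L_g)|\le2O_{eg}O_{gf}$. Moreover, $\nabla_f\bar U_e$ is zero for $f\ge e$, and for $f<e$ it is the conditional expectation of $\nabla_fU_e$ given the coordinates before $e$. Thus both $|\nabla_fU_e|$ and $|\nabla_f\bar U_e|$ are at most
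\[
4c_*\Big\{O_{ef}+\sum_gO_{eg}O_{gf}(\xi_g+q_g)\Big\}.
\]

\textbf{Step 3: the variance of $\Gamma$.} Put $Z_g=\sum_eq_eO_{eg}(1+L_e)$. The product rule for differences and Step 2 give
\[
|\nabla_f\Gamma|\le32c_*^2\Big\{Z_f+\sum_gO_{fg}q_gZ_g+\sum_gO_{fg}\xi_gZ_g\Big\}.
\]
By Minkowski's inequality and Assumption~\ref{ass:load}, $EZ_g^2\le C$. This remains true conditional on any two coordinates of $\xi$ being one, since the conditioning raises each $L_e$ by at most two. The first two terms in braces therefore have bounded second moments. For the third,
\[
E\Big(\sum_gO_{fg}\xi_gZ_g\Big)^2=\sum_{g,g'}O_{fg}O_{fg'}E(\xi_g\xi_{g'})\,E(Z_gZ_{g'}\mid\xi_g=\xi_{g'}=1)\le C\,EL_f^2\le C .
\]
By \eqref{eq:ES}, $\var(\Gamma)\le Cc_*^4k$. Substituting this and \eqref{eq:sizes} into \eqref{eq:stein} gives the bound $C(\nu^{-2}+\nu^{-3})k^{-1/2}$. Since $\nu\le1$, Theorem~\ref{thm:clt} follows. \qed

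\subsubsection{Confidence intervals}

We have $\hat v=\sum_ec_e^2\xi_e\phi(L_e)^2$ and $\phi(u)^2\ge1-4u$. So $(1-4\rho)v\le E\hat v\le v$. Lemma~\ref{lem:var} with $g=\phi$ gives
\[
V^{1/2}\le(E\hat v)^{1/2}+2(\rho+\rho^2)^{1/2}v^{1/2}\le\chi_\rho(E\hat v)^{1/2}.
\]
The same lemma with $g=\phi^2$, which is $4$-Lipschitz, and with coefficients $c_e^2$ gives $\var(\hat v)\le Cc_*^2v$. By \eqref{eq:sizes},
\[
\var(\hat v)/(E\hat v)^2\le C/(k\nu^2)\to0,
\]
so $\hat v/E\hat v\to1$ in probability. Together with Theorem~\ref{thm:clt}, this proves the coverage claim. The bound on the length follows from $E\hat v\le c_*^2k\le C/k$.

Finally, Theorem~\ref{thm:var} gives $(1-\rho)(1-4\rho)^2\le V/E\hat v\le\chi_\rho^2$. Both ends tend to one as $\rho\to0$, which proves the last claim. \qed

\end{document}
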